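\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\wb}[1]{\widehat{\widetilde{#1}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Rational solutions to the ABS list: Complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
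We determine all solutions of the Adler--Bobenko--Suris (ABS) equations that are rational in the two lattice variables. For H1, H2, Q1$_\delta$ and Q2 they are given by explicit formulae in one Adler--Moser polynomial, apart from a constant and a two-parameter family of quadratic polynomials for H2 and Q2. The other five equations, Q4 included, have only constant rational solutions. For Q3$_\delta$ on a non-resonant plane-wave background we prove that the four-term formula of Zhao and Zhang, taken with a general Adler--Moser polynomial, gives every solution of its form. The main step is a classification of the rational solutions of the discrete KdV equation in edge variables.
\end{abstract}

\section{Introduction}

Consistency around a cube \cite{NW} is a standard criterion for the integrability of an equation on a quadrilateral. Under a symmetry assumption and the tetrahedron condition, Adler, Bobenko and Suris \cite{ABS} found nine such equations. With $u=u(n,m)$, $\wt u=u(n+1,m)$, $\wh u=u(n,m+1)$ and $\Sigma u=u+\wt u+\wh u+\wb u$, they read
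\begin{align*}
\text{Q4}:\ & p'(u\wt u+\wh u\wb u)-q'(u\wh u+\wt u\wb u)=r'\big(\wt u\wh u+u\wb u-p'q'(1+u\wt u\wh u\wb u)\big),\\
\text{Q3}_\delta:\ & p'(1-q'^2)(u\wh u+\wt u\wb u)-q'(1-p'^2)(u\wt u+\wh u\wb u)\\
&\qquad=(p'^2-q'^2)\Big(\wt u\wh u+u\wb u+\delta^2\tfrac{(1-p'^2)(1-q'^2)}{4p'q'}\Big),\\
\text{Q2}:\ & p'(u-\wh u)(\wt u-\wb u)-q'(u-\wt u)(\wh u-\wb u)=p'q'(p'-q')(p'^2-p'q'+q'^2-\Sigma u),\\
\text{Q1}_\delta:\ & p'(u-\wh u)(\wt u-\wb u)-q'(u-\wt u)(\wh u-\wb u)=\delta^2p'q'(q'-p'),\\
\text{A2}:\ & (q'^2-p'^2)(1+u\wt u\wh u\wb u)+q'(p'^2-1)(u\wh u+\wt u\wb u)=p'(q'^2-1)(u\wt u+\wh u\wb u),\\
\text{A1}_\delta:\ & p'(u+\wh u)(\wt u+\wb u)-q'(u+\wt u)(\wh u+\wb u)=\delta^2p'q'(p'-q'),\\
\text{H3}_\delta:\ & p'(u\wt u+\wh u\wb u)-q'(u\wh u+\wt u\wb u)=\delta(q'^2-p'^2),\\
\text{H2}:\ & (u-\wb u)(\wt u-\wh u)=(p'-q')\Sigma u+p'^2-q'^2,\\
\text{H1}:\ & (u-\wb u)(\wt u-\wh u)=p'-q'.
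\end{align*}
In Q4, $r'=(p'Q'-q'P')/(1-p'^2q'^2)$, where $P'^2=p'^4-\gamma p'^2+1$ and $Q'^2=q'^4-\gamma q'^2+1$. All parameters are complex, and we exclude only degenerate values. We assume $p'\ne q'$ throughout, and $p'q'\neq0$ except in H1 and H2. We also assume $p'^2,q'^2\ne1$ in Q3$_\delta$ and A2, $p'\ne-q'$ in A2, and $\gamma\ne\pm2$, $p'^2q'^2\ne1$, $r'\ne0$ in Q4.

Soliton solutions of these equations have been obtained by Cauchy matrices \cite{NAH}, by Casoratians \cite{HZ} and, for Q4, by B\"acklund transformations \cite{AN}.

Rational solutions have also been constructed in several ways. Shi and Zhang \cite{SZ} treated H3$_\delta$ and Q1$_\delta$, and Feng, Zhao and Shi \cite{FZS} treated H1. Zhang and Zhang \cite{ZZ1} used B\"acklund transformations to reach Q2, Q1$_\delta$, H3$_\delta$, H2 and H1. They observed that their chain for Q1$_\delta$ misses some rational solutions \cite[Remark 3.10]{ZZ1}. Zhao and Zhang \cite{ZZ2} found solutions of Q3$_\delta$ as sums of four plane waves with rational coefficients, and degenerated them to the lower equations. Related polynomials were studied by Veselov and Willox \cite{VW}. These works construct solutions but do not decide whether there are others. For the continuous KdV equation, the decaying rational solutions have long been classified \cite{AMM,AM}.

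In this paper we settle the question for the whole ABS list. By a \emph{rational solution} we mean any element of $\K=\C(n,m)$ that satisfies the equation. We assume no determinant form, no behaviour at infinity and no genericity of the parameters. Theorems \ref{T2} and \ref{T3} list all such solutions. Theorem \ref{T1} states the main result of \cite{ZZ2} with a full set of free constants and proves its converse.

The paper is arranged as follows. Sec.~2 collects the tools. Sec.~3 classifies the rational solutions of the discrete KdV equation. Sec.~4 treats Q3$_\delta$, its degenerations and the classification. Sec.~5 contains conclusions, and one lemma is proved in the appendix.

\section{Preliminary}

\subsection{Degrees}

Write $T_1f=\wt f$ and $T_2f=\wh f$. Giving positive weights to two independent linear forms in $n,m$ defines a degree and a leading term on $\K$. We write $f\sim g$ if $\deg(f-g)<\deg g$. A derivation $\partial$ with constant coefficients lowers the degree. Hence shifts preserve leading terms, and $\exp(\partial)f-f\sim\partial f$ unless both sides vanish.

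Unless weights are mentioned, we use the ordinary degree. Then $\K$ lies in the field $\K_\infty$ of formal series $\sum_{j\le d}f_j$, where $f_j\in\K$ is homogeneous of degree $j$.

\begin{lemma}\label{Lind}
Let $N_1,N_2$ be $d\times d$ matrices over $\K$. The system $\wt\by=N_1\by$, $\wh\by=N_2\by$ has at most $d$ solutions of the form $\lambda_1^n\lambda_2^m\times(\text{rational vector})$ that are linearly independent over $\C$.
\end{lemma}

\begin{proof}
Otherwise their rational parts satisfy a minimal relation $\by_0=\sum f_i\by_i$ over $\K$. Shift it and use the system. By minimality, $\wt f_i/f_i$ and $\wh f_i/f_i$ are the ratios of the corresponding multipliers. Leading terms show that these ratios are $1$. So the multipliers agree and the $f_i$ are constant, a contradiction.
\end{proof}

The same argument shows that distinct exponentials $\lambda_1^n\lambda_2^m$ are linearly independent over $\K$.

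\subsection{Adler--Moser polynomials}

Let $\sum_i h_ik^i=\exp\sum_jt_jk^j$, with $h_i=0$ for $i<0$, and put
\[
\theta_N=\det(h_{2i-j})_{i,j=1}^N,\qquad \theta_0=1,\quad\theta_1=t_1,\quad\theta_2=\tfrac13t_1^3-t_3 .
\]
We use the following standard facts \cite{AM,MJD}. The polynomial $\theta_N$ is a Schur polynomial, and hence a KP $\tau$-function. It does not depend on the even times, which we set to zero. It is homogeneous of weight $N(N+1)/2$ when $t_j$ has weight $j$, and it contains the monomial $t_1^{N(N+1)/2}$.

For parameters $p,q$ and arbitrary constants $c_1,c_3,\dots,c_{2N-1}$ (with $c_j=0$ for $j>2N$) set
\begin{equation}\label{tau}
\tau=\theta_N(t),\qquad t_j=\frac1j\Big(\frac n{p^j}+\frac m{q^j}\Big)+c_j\quad(j\text{ odd}),\qquad \ka=q^2-p^2 .
\end{equation}
\emph{If $pq\ka=0$, only $N=0$ and $\tau=1$ are allowed.} We have $\tau\ne0$, because its leading term comes from the pure power of $t_1$.

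A subscript $k$ on $\tau$ denotes the shift $t_j\to t_j-k^{-j}/j$. Thus $\wt\tau=\tau_{-p}$, $\wh\tau=\tau_{-q}$ and $\tau_{k,-k}=\tau$. The Hirota--Miwa identity \cite{Miwa} is
\begin{equation}\label{HM}
(k-l)\tau_{k,l}\tau_j+(l-j)\tau_{l,j}\tau_k+(j-k)\tau_{j,k}\tau_l=0 .
\end{equation}

Let $\ka\ne0$ and
\begin{equation}\label{V}
V=(q-p)\frac{\tau\wb\tau}{\wt\tau\wh\tau},\qquad \psi(k)=(p+k)^n(q+k)^m\frac{\tau_k}{\tau}.
\end{equation}
Use \eqref{HM} with $(l,j)=(-q,-p)$, and its $T_1$-shift with $(l,j)=(p,-q)$. This gives the Lax pair
\begin{equation}\label{Lax}
\wh\psi=\wt\psi+V\psi,\qquad
\wb\psi=\frac\ka V\wt\psi+(z-p^2)\psi=\frac\ka V\wh\psi+(z-q^2)\psi,\qquad z=k^2 .
\end{equation}
With $j=-p$, \eqref{HM} gives
\begin{equation}\label{Fay}
\wt\psi(k)\psi(l)-\psi(k)\wt\psi(l)=(k-l)\big((p+k)(p+l)\big)^n\big((q+k)(q+l)\big)^m\frac{\tau_{k,l}}\tau .
\end{equation}
The compatibility condition of \eqref{Lax} is Hirota's discrete KdV equation \cite{Hir}
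\begin{equation}\label{dKdV}
\wb V-V=\ka\big(1/\wh V-1/\wt V\big).
\end{equation}
In the edge variables $X=V\wt V/\ka$ and $Y=V\wh V/\ka$ it becomes
\begin{equation}\label{XY}
X\wh X=Y\wt Y=XY+X-Y .
\end{equation}
The rescaling $(p,q,c_j)\to(gp,gq,g^{-j}c_j)$ does not change $X$ or $Y$.

\begin{lemma}\label{Lcr}
Let $pq\ka\ne0$. Then $R(k)=k^N\tau_k/\tau$ is the only monic polynomial of degree $N$ over $\K$ for which $\exp(\sum t_jk^j)R(k)$ has no odd powers of $k$ below $k^{2N+1}$.
\end{lemma}

\begin{proof}
For $R=\sum R_jk^j$ the conditions are $\sum_jR_jh_{2i-1-j}=0$, $1\le i\le N$. Their determinant is $\tau$. Cramer's rule and column operations give $\tau R=k^N\det(h_{2i-j}-h_{2i-j-1}/k)$. This is $k^N\tau_k$, because shifting all times by $-k^{-j}/j$ turns $h_i$ into $h_i-h_{i-1}/k$.
\end{proof}

\subsection{Miura transformation}

Apart from Q4 and A2, the ABS equations have the form
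\begin{equation}\label{Q}
\cQ:=\cQ_0(u)+e\,\Sigma u+c=0,\qquad
\cQ_0(u)=\al(u\wt u+\wh u\wb u)-\be(u\wh u+\wt u\wb u)+\nu(u\wb u+\wt u\wh u),
\end{equation}
with $\al\be\ne0$. The partial derivatives of $\cQ$ with respect to $\wb u,\wh u,\wt u,u$ are
\begin{align*}
A&=\al\wh u-\be\wt u+\nu u+e,& B&=\al\wb u-\be u+\nu\wt u+e,\\
C&=\al u-\be\wb u+\nu\wh u+e,& D&=\al\wt u-\be\wh u+\nu\wb u+e .
\end{align*}
For every function $u$ they satisfy
\begin{gather}
\wb A+D=\wh B+\wt C,\label{star}\\
\begin{aligned}
AB-\al\cQ&=\cB_1(u,\wt u),& CD-\al\cQ&=\cB_1(\wh u,\wb u),\\
AC+\be\cQ&=\cB_2(u,\wh u),& BD+\be\cQ&=\cB_2(\wt u,\wb u),
\end{aligned}\label{biq}
\end{gather}
where
\begin{align*}
\cB_1(u,v)&=-\be\nu(u^2+v^2)+(\nu^2+\be^2-\al^2)uv+e(\nu-\al-\be)(u+v)+e^2-\al c,\\
\cB_2(u,v)&=\al\nu(u^2+v^2)+(\nu^2+\al^2-\be^2)uv+e(\nu+\al+\be)(u+v)+e^2+\be c .
\end{align*}
A solution is called \emph{singular} if $ABCD=0$. For given $V$ and $\ka\ne0$, consider the linear system for a pair $(u,U)$,
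\begin{equation}\label{lin}
A=VU,\qquad B=\ka\wt U/V,\qquad C=-\ka\wh U/V,\qquad D=-V\wb U .
\end{equation}
We call it \emph{homogeneous} when $e=0$. Since $U=A/V$, we also say that $u$ solves \eqref{lin}. The idea of factorising the biquadratics $\cB_i$ by a function $U$ to reach KdV comes from the treatment of Q3$_\delta$ in \cite{NAH}.

\begin{lemma}\label{Lmi}
Let $u$ lie in a field on which the two shifts act.

(i) If $u$ is a non-singular solution of \eqref{Q}, then $X=\wt A/B$ and $Y=-\wh A/C$ solve \eqref{XY}. Moreover, $u$ solves \eqref{lin} for every $V$ with $V\wt V=\ka X$ and $V\wh V=\ka Y$.

(ii) If $u$ solves \eqref{lin}, then $\cQ$ is invariant under both shifts.

(iii) If $V\in\K$, the homogeneous system has at most four independent solutions of the form $\lambda_1^n\lambda_2^mf$ with $f\in\K$.
\end{lemma}

\begin{proof}
(i) By \eqref{biq}, $\wh A\wh B=CD$ and $\wt A\wt C=BD$. Hence $X\wh X=Y\wt Y$, and a suitable $V$ can be adjoined to the field as an indeterminate. For any such $V$, put $U=A/V$. Then $\wt U=BV/\ka$, $\wh U=-CV/\ka$ and $\wb U=\wh B\wh V/\ka=-D/V$. Now \eqref{star} gives \eqref{dKdV}, and hence \eqref{XY}.

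(ii) By \eqref{biq}, $\al\cQ$ equals both $\ka U\wt U-\cB_1(u,\wt u)$ and its $T_2$-shift. Likewise $\be\cQ$ equals both $\ka U\wh U+\cB_2(u,\wh u)$ and its $T_1$-shift.

(iii) The vector $(u,\wt u,\wh u,\wb u)$ determines $U,\wt U,\wh U,\wb U$ linearly. The equations for $\wt A,\wt C,\wh A,\wh B$ then determine its two shifts. Apply Lemma \ref{Lind}.
\end{proof}

\section{Rational solutions for the discrete KdV equation}

Throughout, $s=n+m$ and $r=m-n$.

\begin{prop}\label{Pcore}
The solutions $X,Y\in\K^\times$ of \eqref{XY} are exactly the following:
\begin{itemize}
\item[(a)] $X=1$, $Y=-1$;
\item[(b)] $X=V\wt V/\ka$, $Y=V\wh V/\ka$, with $V$ given by \eqref{tau} and \eqref{V};
\item[(c)] $X=\dfrac{s+s_0}{r+r_0}$, $Y=\dfrac{s+s_0}{r+r_0+1}$, with constants $s_0,r_0$.
\end{itemize}
\end{prop}

Case (b) is a solution by Sec.~2.2, and (a) and (c) are checked by substitution. The rest of this section proves the converse.

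\subsection{Leading terms}

If $X=1$, then $Y\wt Y=1$, so $Y=\pm1$. If $Y=-1$, then likewise $X=\pm1$. If $X=Y$, both are constant, which is (b) with $\tau=1$. We therefore assume
\begin{equation}\label{nontriv}
X\ne1,\qquad Y\ne-1,\qquad Z:=Y-X\ne0 .
\end{equation}
Then \eqref{XY} gives
\begin{equation}\label{ratio}
\frac YX=\frac{\wh X-1}{X-1}=\frac{Y+1}{\wt Y+1},
\end{equation}
so $X\sim Y$ for every choice of weights. The next lemma uses the divisor argument familiar from the Ore--Sato theorem \cite{AP}.

\begin{lemma}\label{Lfac}
We have $X=X_*\Omega\wt\Omega$ and $Y=Y_*\Omega\wh\Omega$. Here $\Omega=G\wb G/(\wt G\wh G)$ with $G\in\K^\times$, and $X_*,Y_*$ are products of integer powers of polynomials of degree at most one.
\end{lemma}

\begin{proof}
A polynomial fixed up to a factor by a non-trivial shift is a polynomial in one linear form. So an irreducible polynomial of degree above one has a free orbit under $\mathbb Z^2$. On such an orbit the divisors of $X,Y$ are elements $x,y$ of the factorial ring $\mathbb Z[T_1^{\pm1},T_2^{\pm1}]$.

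From $X\wh X=Y\wt Y$ we get $x=(1+T_1)v$ and $y=(1+T_2)v$ for some $v$. By \eqref{ratio}, $x-y=(T_1-T_2)v$ is divisible by $T_1-1$ and by $T_2-1$. Hence $v=(T_1-1)(T_2-1)g$. Choose $G$ with divisor $g$ on each of the finitely many orbits involved.
\end{proof}

Let $w$ be the ordinary leading term of $X$. Since $\Omega\sim1$ for all weights, Lemma \ref{Lfac} shows that $X\sim w$ \emph{for every choice of weights}.

\begin{lemma}\label{Llead}
Either $w$ is constant or $w=s/r$.
\end{lemma}

\begin{proof}
Give $s$ and $r$ arbitrary positive weights, and put $\eta=-Z/(XY)$. By \eqref{XY}, $\wh X/Y=\wt Y/X=1+\eta$, so $\deg\eta<0$. Also
\[
\wb X/X=(1+\eta)(1+\wt\eta),\qquad \wh X/\wt X=(1+Z/X)(1+\wt Z/\wt X).
\]
Thus $\wb X-X\sim-2Z/X$ and $\wh X-\wt X\sim2Z$. Since $T_1T_2=\exp(2\partial_s)$ and $T_1^{-1}T_2=\exp(2\partial_r)$, we obtain
\begin{equation}\label{Hopf}
X\,\partial_sX\sim-\partial_rX .
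\end{equation}
Let $d$ be the ordinary degree of $w$.

Suppose $d>0$. Then \eqref{Hopf} gives $\deg\partial_sX\le-1$, so $w$ is a multiple of $r^d$. Now give $r$ weight $1$ and $s$ weight $g>d+1$. By \eqref{Hopf}, $\partial_sX$ has degree $-1$. But its degree is at most $d-g<-1$, a contradiction.

Suppose $d<0$. Then $\deg\partial_rX\le2d-1<d-1$, so $w$ is a multiple of $s^d$. Give $s$ weight $1$ and $r$ weight $g>1-d$. By \eqref{Hopf}, $\partial_rX$ has degree $2d-1$. But its degree is at most $d-g<2d-1$, again a contradiction.

Hence $d=0$ and $s\partial_sw+r\partial_rw=0$. If $w$ is not constant, both derivatives are non-zero. Then \eqref{Hopf} gives $w\partial_sw=-\partial_rw$, so $w=s/r$.
\end{proof}

The operator $1+T_1$ is invertible on series of negative degree. So, after a choice of $\sqrt w$, there is a unique $V\in\sqrt w\,\K_\infty$ with $V\sim\sqrt w$ and $V\wt V=X$. The quotient $f=V\wh V/Y$ satisfies $f\wt f=1$ and $f\sim1$, so $f=1$. Thus $V$ solves \eqref{dKdV} with $\ka=1$.

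\subsection{The case $w=s/r$}

Equation \eqref{dKdV} reads $\sinh(\partial_s)V=\sinh(\partial_r)V^{-1}$. For $W=V^2=w+W_{-1}+W_{-2}+\cdots$ it becomes
\[
W\partial_sW+\partial_rW=\text{terms with at least three derivatives}.
\]
By Euler's identity, $\partial_s(wW_{-j})+\partial_rW_{-j}=(1-j)W_{-j}/r$. So the component of degree $-j-1$ expresses $W_{-j}$ through earlier terms for every $j\ge2$. Hence $W_{-1}$ determines $V$, $X$ and $Y$.

Write $\equiv$ for equality modulo functions with poles only on $sr=0$. The case $j=2$ and the relation $X=V\wt V$ give
\[
W_{-2}\equiv rW_{-1}\partial_sW_{-1},\qquad X_{-1}=W_{-1}+\tfrac12\partial_nw,\qquad X_{-2}\equiv W_{-2}+\tfrac12\partial_nW_{-1}.
\]
Now take logarithms in Lemma \ref{Lfac}. The series $\log\Omega$ starts in degree $-2$ with $\partial_n\partial_m\log G_{\rm top}$, where the leading term $G_{\rm top}$ of $G$ is a product of powers of linear forms. Hence $X_{-1}/w$ is a linear combination of reciprocals of linear forms, and $X_{-2}/w$ has at most double poles.

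If $X_{-1}$ had a pole on a line other than $s=0$ and $r=0$, then $X_{-2}$ would have a triple pole there. Therefore $X_{-1}=w(s_0/s-r_0/r)$ for some constants $s_0,r_0$. Solution (c) has the same $w$ and $X_{-1}$, and so it coincides with $(X,Y)$.

\subsection{The case of constant $w$}

Choose $p,q$ with $q-p=\sqrt w$ and $\ka=1$. For the vector $\by=(\psi,\wt\psi/V)^T$, the Lax pair is $\wt V\wt\by=\cL\by$, $\wh V\wh\by=\cM\by$, where
\begin{equation}\label{LM}
\cL=\begin{pmatrix}0&X\\ z-p^2&1-X\end{pmatrix},\qquad
\cM=\begin{pmatrix}Y&Y\\ z-p^2&1\end{pmatrix},\qquad X\wh\cL\cM=Y\wt\cM\cL .
\end{equation}
The following lemma is proved in the appendix.

\begin{lemma}\label{Lkey}
Let $z=k^2$. There are $0\ne\by\in\K[k]^2$, $g_1,g_2\in\K^\times$ and $\lambda_1,\lambda_2\in\C(k)^\times$ such that $\cL\by=\lambda_1g_1\wt\by$ and $\cM\by=\lambda_2g_2\wh\by$.
\end{lemma}

The first component $y_1$ is non-zero, since otherwise $Xy_2=0$ as well. Put $\varrho=Vy_2/y_1$. The lemma gives
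\begin{gather}
\varrho=\lambda_1\frac{g_1\wt y_1}{\wt Vy_1},\qquad \varrho+V=\lambda_2\frac{g_2\wh y_1}{\wh Vy_1},\label{r1}\\
\varrho\wt\varrho=k^2-p^2+(1/V-\wt V)\varrho,\qquad(\varrho+V)\wh\varrho=k^2-p^2+\varrho/V .\label{r2}
\end{gather}
By \eqref{r2}, $\varrho=fk+O(1)$ as $k\to\infty$, where $f\in\K_\infty$ and $f\wt f=1$. Hence $f=\pm1$, which shows that $V\in\K$. Replacing $k$ by $-k$ if necessary, we take $f=1$.

Divide $y_1$ by its leading coefficient in $k$ and by all its factors $k-k_0$ with $k_0\in\C$. The result is a monic $R\in\K[k]$, of some degree $N$, with $R(k_0)\ne0$ for all $k_0\in\C$. Letting $k\to\infty$ in \eqref{r1}, we see that $\varrho R/\wt R$ and $(\varrho+V)R/\wh R$ depend only on $k$. The leading terms in $n,m$ of \eqref{r2} identify them as $p+k$ and $q+k$. Hence $\psi=(p+k)^n(q+k)^mR(k)$ solves \eqref{Lax}, that is,
\begin{equation}\label{R}
\begin{gathered}
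(q+k)\wh R=(p+k)\wt R+VR,\\
(q+k)\wb R=\wt R/V+(k-p)R,\qquad(p+k)\wb R=\wh R/V+(k-q)R .
\end{gathered}
\end{equation}
Setting $k=0$ shows that $p=0$ implies $X=1$, and that $q=0$ implies $Y=-1$. So $pq\ne0$ by \eqref{nontriv}.

Consider
\[
\omega(k)=(p+k)\wt R(k)R(-k)-(p-k)R(k)\wt R(-k).
\]
By \eqref{R}, $\omega$ is invariant under both shifts, so $\omega\in\C[k]$. It is also unchanged if $(p,T_1)$ is replaced by $(q,T_2)$. If $\omega(k_0)=0$, then leading terms give $p+k_0=p-k_0$, because $R(\pm k_0)\ne0$. Hence $\omega=2(-1)^Nk^{2N+1}$.

Let
\[
\Psi(k)=\exp\Big(\sum_{j\text{ odd}}(np^{-j}+mq^{-j})k^j/j\Big)R(k),
\]
an invertible element of $\K[[k]]$. The formula for $\omega$ says that $\Psi(-k)/\Psi(k)$ is invariant under both shifts modulo $k^{2N+1}$. Its logarithm is odd in $k$. So there are constants $c_1,c_3,\dots,c_{2N-1}$ for which $\exp(\sum c_jk^j)\Psi(k)$ is even modulo $k^{2N+1}$.

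By Lemma \ref{Lcr}, $R=k^N\tau_k/\tau$. The first equation of \eqref{R} at $k=-p$ now gives $V=(q-p)\tau\wb\tau/(\wt\tau\wh\tau)$. This proves Proposition \ref{Pcore}. \qed

\section{Rational solutions for the ABS list}

In Secs.~4.1 and 4.2, $V$ is given by \eqref{V}.

\subsection{Solutions for Q3$_\delta$}

\begin{lemma}\label{Lwr}
Let $\psi$ and $\phi$ solve \eqref{Lax} with spectral parameters $z$ and $z'$. Let $P^2=(z-p^2)(z'-p^2)\ne0$ and $Q^2=(z-q^2)(z'-q^2)\ne0$. Then
\[
u[\psi,\phi]=\frac{\wt\psi\phi-\psi\wt\phi}{P^nQ^m},\qquad U=\frac{(z-z')\psi\phi}{P^nQ^m}
\]
solve \eqref{lin} with $(\al,\be,\nu,e)=(Q,P,-\ka,0)$.

Suppose further that two solutions at $z$ satisfy $\psi_1\wt\psi_2-\wt\psi_1\psi_2=\varpi(p^2-z)^n(q^2-z)^m$, and define $\varpi'$ likewise for $\phi_1,\phi_2$ at $z'$. Then, for every constant $2\times2$ matrix $M$,
\begin{equation}\label{det}
\cQ_0\Big(\sum M_{ij}u[\psi_i,\phi_j]\Big)=\frac{\ka(z-z')^2\varpi\varpi'}{PQ}\det M .
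\end{equation}
\end{lemma}

\begin{proof}
Put $J=\wt\psi\phi-\psi\wt\phi=\wh\psi\phi-\psi\wh\phi$. By \eqref{Lax},
\[
\wt J=(z-p^2)\psi\wt\phi-(z'-p^2)\wt\psi\phi,\qquad \wh J=(z-q^2)\psi\wh\phi-(z'-q^2)\wh\psi\phi .
\]
Using \eqref{Lax} once more, we find
\[
\wh J-\wt J-\ka J=(z-z')V\psi\phi,\qquad \wb J-P^2J-\ka\wt J=\ka(z-z')\wt\psi\wt\phi/V .
\]
These are the equations for $A$ and $B$. The equation for $C$ follows by exchanging the two directions, which reverses the signs of $V$ and $\ka$. The equation for $D$ then follows from \eqref{star} and \eqref{dKdV}.

For the linear combination in \eqref{det}, the formulae for $J$ and $\wt J$ give
\[
\frac{z-z'}{P^nQ^m}\sum M_{ij}\binom{\psi_i}{\wt\psi_i}(\phi_j,\wt\phi_j)
=\begin{pmatrix}U&P\wt u+(z'-p^2)u\\ P\wt u+(z-p^2)u&P\wt U\end{pmatrix}.
\]
The left side has determinant $(z-z')^2\varpi\varpi'\det M$. For $c=0$ we have $\cB_1(u,\wt u)=\ka\big(P(u^2+\wt u^2)+(z+z'-2p^2)u\wt u\big)$. So the right side has determinant $P(\ka U\wt U-\cB_1)/\ka=PQ\,\cQ_0(u)/\ka$.
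\end{proof}

Take $z=k^2$ and $z'=l^2$, and define
\[
\digamma(k,l)=\Big(\frac{(p+k)(p+l)}P\Big)^n\Big(\frac{(q+k)(q+l)}Q\Big)^m,\qquad u_{k,l}=\digamma(k,l)\frac{\tau_{k,l}}\tau .
\]
By \eqref{Fay}, $u_{k,l}$ solves \eqref{lin} with $U=(k+l)\digamma(k,l)\tau_k\tau_l/\tau^2$. The case $k=l$ follows by continuity. Formula \eqref{det} becomes
\begin{equation}\label{four}
\cQ_0\Big(\sum\mu_{\pm\pm}u_{\pm k,\pm l}\Big)=\frac{4\ka kl}{PQ}\Big((k-l)^2\mu_{+-}\mu_{-+}-(k+l)^2\mu_{++}\mu_{--}\Big),
\end{equation}
where the two signs are independent. This value does not depend on $\tau$.

In the parametrisation of \cite{NAH,ZZ2}, Q3$_\delta$ is
\begin{equation}\label{Q3}
P(u\wh u+\wt u\wb u)-Q(u\wt u+\wh u\wb u)=(p^2-q^2)\Big(\wt u\wh u+u\wb u+\frac{\delta^2}{4PQ}\Big),
\end{equation}
with $P^2=(p^2-a^2)(p^2-b^2)$ and $Q^2=(q^2-a^2)(q^2-b^2)$. It is the equation $\cQ_0(u)=\ka\delta^2/(4PQ)$ for $(\al,\be,\nu)=(Q,P,-\ka)$. Put $\rho(k)=\big(\frac{p+k}{p-k}\big)^n\big(\frac{q+k}{q-k}\big)^m$.

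\begin{theorem}\label{T1}
Let $abpq\ka(a^2-b^2)PQ\ne0$. Suppose that $\rho(a)^i\rho(b)^j$ is not identically $1$ for integers $i,j$ with $0<\max(|i|,|j|)\le2$. A function
\[
u=\sum\digamma(\pm a,\pm b)f_{\pm\pm},\qquad f_{\pm\pm}\in\K,
\]
solves \eqref{Q3} if and only if $f_{\pm\pm}=\mu_{\pm\pm}\tau_{\pm a,\pm b}/\tau$ for a single $\tau$ of the form \eqref{tau} and constants satisfying
\begin{equation}\label{constr}
(a+b)^2\mu_{++}\mu_{--}-(a-b)^2\mu_{+-}\mu_{-+}=-\frac{\delta^2}{16ab}.
\end{equation}
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{four}. For necessity, let $u_i=\chi_if_i$ be the non-zero terms of $u$, each $\chi_i$ being one of the four plane waves. The products $\chi_i\chi_j$ are among the nine exponentials $\rho(a)^{i'}\rho(b)^{j'}$ with $|i'|,|j'|\le1$, and these are distinct by hypothesis. The coefficient of $\chi_i^2$ in \eqref{Q3} gives $\cQ_0(u_i)=0$.

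Let $A_i,B_i,C_i,D_i$ be formed from $u_i$. To leading order they are $f_i$ times the values for the plane wave $\chi_i$. Those values are given by \eqref{lin} with $V=q-p$ and $U=(\pm a\pm b)\chi_i$, so they are non-zero. Hence $u_i$ is non-singular, and its edge variables are rational with $X_i\sim Y_i\sim(q-p)^2/\ka$. By Lemma \ref{Lmi} and Proposition \ref{Pcore}, $u_i$ solves \eqref{lin} with some $V_i$ of the form \eqref{V}, for the given $p,q$.

We show that the $V_i$ coincide. Let a prime denote $T_2^{-1}$. By \eqref{biq}, the full solution $u$ satisfies $AB=C'D'$. Call $i\ne j$ \emph{linked} if no other pair of non-zero terms produces the exponential $\chi_i\chi_j$. Two terms whose labels differ in one sign are linked, and so are two terms that are the only non-zero ones. Thus the links connect all the terms. For a linked pair, comparing coefficients gives
\[
(A_i+xA_j)(B_i+xB_j)=(C_i'+xC_j')(D_i'+xD_j')
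\]
as polynomials in $x$. So either $D_i'/A_i=D_j'/A_j$ or $C_i'/A_i=C_j'/A_j$.

By \eqref{lin}, $D_i'/A_i\sim-\wt\chi_i/\chi_i$. The four numbers $(p\pm a)(p\pm b)$ are distinct, so the first alternative is impossible. The second says that $V_iV_i'=V_jV_j'$. Since $V_i\sim V_j$, it follows that $V_i=V_j$.

All the $u_i$ therefore solve one homogeneous system \eqref{lin}. That system has the four solutions $u_{\pm a,\pm b}$, with distinct exponentials. By Lemma \ref{Lmi}(iii), each $u_i$ is a constant multiple of the corresponding one. Finally \eqref{four} gives \eqref{constr}.
\end{proof}

The four-term formula and its constraint are due to \cite{NAH} for solitons and to \cite{ZZ2} for rational coefficients. The dictionary is $1-(a+b)S(a,b)=\tau_{a,b}/\tau$, where $S$ is the Nijhoff--Quispel--Capel variable. The two explicit examples in \cite{ZZ2} are $N=1,2$ with $c_j=1/(2jc^j)$, where $c$ is the extension parameter of that paper.

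\subsection{Degeneration}

From here to the end of Sec.~4.3 we take $\nu=\be-\al$, so that
\[
\cQ_0(u)=\al(u-\wh u)(\wt u-\wb u)-\be(u-\wt u)(\wh u-\wb u).
\]
The four equations of this type have the following coefficients:
\begin{equation}\label{table}
\begin{array}{c|cccc}
&\al&\be&e&c\\\hline
\text{H1}&1&1&0&q'-p'\\
\text{H2}&1&1&q'-p'&q'^2-p'^2\\
\text{Q1}_\delta&p'&q'&0&\delta^2\al\be(\al-\be)\\
\text{Q2}&p'&q'&\al\be(\al-\be)&-\al\be(\al-\be)(\al^2-\al\be+\be^2)
\end{array}
\end{equation}
Put $\Delta=\be q^2-\al p^2$. There are two degenerations, according to whether $\Delta$ vanishes.

\subsubsection{The case $\Delta\ne0$}

This is the coalescence used in \cite{NAH,ZZ2}. For a constant $\xi_0$, let
\[
x=\frac p\be,\qquad y=\frac q\al,\qquad \xi=xn+ym+\xi_0,\qquad
\cD=\frac\ka\Delta\sum_{i\ge0}\Big(\frac{\be-\al}\Delta\Big)^i\frac\partial{\partial t_{2i+1}},
\]
and define
\begin{equation}\label{u12}
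u^{(1)}=\xi-\frac{\cD\tau}\tau,\qquad u^{(2)}=\xi^2-2\xi\frac{\cD\tau}\tau+\frac{\cD^2\tau}\tau .
\end{equation}

\begin{prop}\label{PI}
Let $\Delta\ne0$ and $e_0=-\Delta/(\al\be)$. Then
\begin{equation}\label{valI}
\cQ_0(u^{(1)})=-e_0,\qquad \cQ_0(u^{(2)})+e_0\Sigma u^{(2)}=e_0(x^2+y^2)-(\al-\be)x^2y^2 .
\end{equation}
If $\ka\ne0$, then $u^{(2)}$ solves \eqref{lin} with $e=e_0$, and the rational solutions of the homogeneous system are spanned by $1$ and $u^{(1)}$.
\end{prop}

\begin{proof}
For $\tau=1$, \eqref{valI} follows by substitution. This covers $\ka=0$.

Let $\ka\ne0$, and suppose first that $\al\ne\be$. The statement is unaffected by a common rescaling of $\al$ and $\be$. So we may take $\al=q^2-a^2$ and $\be=p^2-a^2$, where $a^2=\Delta/(\be-\al)\ne0$. Then $\Delta=-a^2\ka$ and $\cD=-\sum_{j\text{ odd}}a^{-j-1}\partial/\partial t_j$.

Take $(k,l)=(a+\ep,-a+\ep)$, with $(Q,P)=(\al,\be)$ at $\ep=0$. The parameters $P,Q$ are even in $\ep$, and Taylor expansion gives
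\begin{gather*}
E(\ep):=Q-P-\ka=2e_0\ep^2+O(\ep^4),\\
F(\ep):=\exp(2\ep\xi_0)\,u_{k,l}=1+2\ep u^{(1)}+2\ep^2u^{(2)}+O(\ep^3).
\end{gather*}
On the constant function $1$, each of $A,B,C,D$ equals $E(\ep)$. The coefficients of $\ep$ and $\ep^2$ in \eqref{lin} therefore show that $u^{(1)}$ solves the homogeneous system, and that $u^{(2)}$ solves the system with $e=e_0$.

Let $\cQ_0^\ep$ be the form with coefficients $(Q,P,-\ka)$. For every $v$,
\begin{equation}\label{expand}
\cQ_0^\ep(1+\ep^2v)=2E+\ep^2E\,\Sigma v+\ep^4\cQ_0^\ep(v).
\end{equation}
Since $F(-\ep)=\exp(-2\ep\xi_0)u_{-k,-l}$, formula \eqref{four} shows that the values of $\cQ_0^\ep$ on $\frac12(F(\ep)\mp F(-\ep))$ do not depend on $\tau$. These values are
\[
4\ep^2\cQ_0(u^{(1)})+O(\ep^4)\qquad\text{and}\qquad 2E+4\ep^4\big(\cQ_0(u^{(2)})+e_0\Sigma u^{(2)}\big)+O(\ep^6).
\]
This proves \eqref{valI}. All these identities extend to $\al=\be$ by continuity.

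For the last claim, it suffices by Lemma \ref{Lmi}(iii) to exhibit two independent homogeneous solutions with non-trivial exponentials. If $\al\ne\be$, take $u_{a,a}$ and $u_{-a,-a}$. Their exponentials $\rho(a)^{\pm1}$ are distinct, because $a\ne0$ and $(p,q)\ne(0,0)$. If $\al=\be$, take $(-1)^{n+m}$ and $(-1)^{n+m}u^{(1)}$, using the symmetry $(u,U)\to(-1)^{n+m}(u,-U)$.
\end{proof}

\subsubsection{The case $\Delta=0$}

Here $\ka\ne0$ requires $\al\ne\be$. After rescaling $(p,q)$ we may take $p^2=\be$ and $q^2=\al$, so that $\ka=\al-\be$. By Lemma \ref{Lcr}, the equation
\[
k^N\exp\Big(\sum t_jk^j\Big)\frac{\tau_k}\tau=\Phi_1(k^2)+(-1)^Nk^{2N+1}\Phi_2(k^2)
\]
defines $\Phi_1,\Phi_2\in\K[[z]]$. With $\sqrt{p^2\pm\ep}=p(1\pm\ep/p^2)^{1/2}$, put
\[
\cJ_{ij}(\ep)=\sqrt{p^2-\ep}\;\wt\Phi_i(\ep)\Phi_j(-\ep)-\sqrt{p^2+\ep}\;\Phi_i(\ep)\wt\Phi_j(-\ep).
\]
Note that $\cJ_{ij}(\ep)=-\cJ_{ji}(-\ep)$. Let $v_{ij}=v_{ji}$ be the coefficient of $\ep$ in $\cJ_{ij}$, and let $v_0$ be the coefficient of $\ep^2$ in $\cJ_{21}$. For a constant symmetric matrix $M$, write $v_M=\sum M_{ij}v_{ij}$. For example, $N=0$ gives
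\[
v_{11}=2t_1,\qquad v_{12}=t_1^2,\qquad v_{22}=2\theta_2,\qquad v_0=2t_1t_3-\tfrac16t_1^4 .
\]

\begin{prop}\label{PII}
The solutions in $\K$ of the homogeneous system \eqref{lin} are the functions $v_M+\mathrm{const}$. The function $v=v_0+v_M$ solves \eqref{lin} with $e=\ka/(2\al\be)$. Moreover,
\begin{equation}\label{valII}
\cQ_0(v_M)=\frac{4\ka\det M}{\al\be},\qquad
\cQ_0(v)+\frac\ka{2\al\be}\Sigma v=\frac{4\ka\det M}{\al\be}+\frac{\ka(\al^2-\al\be+\be^2)}{4\al^3\be^3}.
\end{equation}
\end{prop}

\begin{proof}
The Lax pair involves $k$ only through $z$. Hence both functions $\psi_i=(p^2-z)^{n/2}(q^2-z)^{m/2}\Phi_i(z)$ solve it, and \eqref{Fay} with $l=-k$ gives $\varpi=1$.

Apply Lemma \ref{Lwr} with $z=\ep$ and $z'=-\ep$. Then $\cJ_{ij}=u[\psi_i,\psi_j]$, $P=\sqrt{\be^2-\ep^2}$, $Q=\sqrt{\al^2-\ep^2}$, and
\[
E=Q-P-\ka=\frac{\ka\ep^2}{2\al\be}+\frac{\ka(\al^2+\al\be+\be^2)}{8\al^3\be^3}\ep^4+O(\ep^6).
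\]
We have
\[
\sum M_{ij}\cJ_{ij}=\ep v_M+O(\ep^3),\qquad \tfrac12(\cJ_{21}-\cJ_{12})+\ep\sum M_{ij}\cJ_{ij}=1+\ep^2v+O(\ep^4).
\]
Expanding \eqref{lin} in $\ep$ shows that $v_M$ and $v$ solve the stated systems. By \eqref{det}, the values of $\cQ_0^\ep$ on these two functions are $4\ka\ep^2\det M/(PQ)$ and $\ka\ep^2(1+4\ep^2\det M)/(PQ)$. Together with \eqref{expand}, this gives \eqref{valII}.

Finally, $v_{ij}$ has $U=2\Phi_i(0)\Phi_j(0)$, while constants have $U=0$. The ratio $\Phi_2(0)/\Phi_1(0)$ is not constant, because $\varpi=1$. So $1,v_{11},v_{12},v_{22}$ are independent, and Lemma \ref{Lmi}(iii) applies.
\end{proof}

\subsection{Classification for H1, H2, Q1$_\delta$ and Q2}

\begin{theorem}\label{T2}
Let $\al,\be,e,c$ be given by \eqref{table}. Let $\tau$ range over \eqref{tau}, with all $N\ge0$ and all constants $c_j$. The following lists contain all rational solutions, and every function in them is a solution.

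\smallskip\noindent
For H1 and Q1$_\delta$:
\begin{itemize}
\item[(I)] if $c\ne0$, $u=u^{(1)}$, where $\be q^2-\al p^2=-\al\be c$;
\item[(II)] for Q1$_\delta$ only, $u=v_M+u_0$, where $p^2=\be$, $q^2=\al$, and $M$ is symmetric with $\det M=-\delta^2\al^2\be^2/4$.
\end{itemize}
For H2 and Q2:
\begin{itemize}
\item[(I)] $u=u^{(2)}+\dfrac{(\al-\be)x^2y^2-c}{4e}-\dfrac{x^2+y^2}4$, where $\be q^2-\al p^2=-\al\be e$;
\item[(II)] for Q2 only, $u=2\al^2\be^2(v_0+v_M-2\det M)$, where $p^2=\be$, $q^2=\al$, and $M$ is any symmetric matrix;
\item[(III)] $u=e\Big(\dfrac{(n+n_0)^2}\be-\dfrac{(m+m_0)^2}\al\Big)-\dfrac c{4e}-\dfrac{e(\al-\be)}{4\al\be}$;
\item[(IV)] $u=-c/(4e)$.
\end{itemize}
The constants $\xi_0,u_0,n_0,m_0$ are arbitrary.
\end{theorem}

\begin{proof}
Families (I) and (II) are solutions by \eqref{valI} and \eqref{valII}. Families (III) and (IV) are checked by substitution. Conversely, let $u\in\K$ be a solution.

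\emph{Singular solutions.} Suppose $ABCD=0$. By \eqref{biq}, $CD$ is a shift of $AB$, and $BD$ is a shift of $AC$. So all four products vanish, and either $A=D=0$ or $B=C=0$. The reflection $m\to-m$ exchanges these cases and preserves the lists, so assume $A=D=0$. Then
\[
\al(\wh u-u)-\be(\wt u-u)+e=0,\qquad(\al-\be)(\wb u-\wt u-\wh u+u)=2e .
\]
If $\al=\be$, then $e=0$ and $\wh u=\wt u$, which contradicts H1. So $\al\ne\be$, and all second differences of $u$ are constant.

If $e=0$, then $u=xn+ym+\xi_0$ with $\al y=\be x$ and $\al y^2-\be x^2=-c$. For $c\ne0$ this is (I) with $N=0$. For $c=0$ it is a constant, which is (II) with $M=0$.

If $e\ne0$, the quadratic part of $u$ is $(xn+ym)^2$, where $\al y=\be x$ and $(\al-\be)xy=e$. Hence $\al y^2-\be x^2=-e$. The equation $A=0$ then makes the linear part a multiple of $xn+ym$. So $u$ is (I) with $N=0$.

\emph{Non-singular solutions.} By Lemma \ref{Lmi}, $(X,Y)$ is one of the solutions in Proposition \ref{Pcore}. We shall use the identities
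\begin{equation}\label{two}
\wt A-B=-\be(T_1^2-1)u,\qquad \wh A-C=\al(T_2^2-1)u .
\end{equation}

In case (a), \eqref{two} shows that $u$ is constant. It is non-singular only if $e\ne0$, and then it is (IV).

In case (b), suppose first that $\Delta\ne0$. If $e=0$, Proposition \ref{PI} gives $u=gu^{(1)}+\mathrm{const}$ with $g\ne0$. Rescaling $(p,q,c_j)$ makes $g=1$, and the constant is absorbed in $\xi_0$. Then \eqref{valI} gives the condition on $(p,q)$ in (I).

If $e\ne0$, rescale so that $\Delta=-\al\be e$. Then $u-u^{(2)}$ solves the homogeneous system, so it equals $gu^{(1)}+\mathrm{const}$. Replacing $\xi_0$ by $\xi_0+g/2$ removes the first term. The constant is fixed by \eqref{valI}, and we obtain (I).

If $\Delta=0$, then $\al\ne\be$, so the equation is Q1$_\delta$ or Q2. Proposition \ref{PII} gives (II) in the same way.

In case (c), we claim that every rational solution $f$ of the homogeneous system is constant. Suppose not. After subtracting a constant, $f$ has a non-constant leading term $f_d$. The homogeneous system gives $\wt A=XB$, so by \eqref{two},
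\[
-2\be\,\partial_nf_d=(s/r-1)(\al\partial_m+\be\partial_n)f_d,\qquad\text{that is,}\qquad(\be m\,\partial_n+\al n\,\partial_m)f_d=0 .
\]
Hence $f_d=g(\al n^2-\be m^2)^{d/2}$, with $g\ne0$ and $d$ even and non-zero. The leading term of $\cQ_0(f)$ is then
\[
\al(\partial_mf_d)^2-\be(\partial_nf_d)^2=-\al\be d^2g^2(\al n^2-\be m^2)^{d-1}.
\]
This is not constant, contrary to Lemma \ref{Lmi}(ii). The claim follows.

If $e=0$, the claim makes $u$ constant and hence singular, so case (c) does not occur. If $e\ne0$, solution (III) has edge variables (c) with $s_0=n_0+m_0+\frac32$ and $r_0=m_0-n_0-\frac12$. Every pair $(s_0,r_0)$ arises in this way. By the claim, $u$ differs from the corresponding solution (III) by a constant. This constant is zero because $e\ne0$.
\end{proof}

Several of these solutions were known. Family (I) for H1 and H2, and members of (II), were constructed in \cite{ZZ1}. Members of (I) for all four equations were obtained in \cite{ZZ2}. The two exceptional solutions in \cite[Remark 3.10]{ZZ1} are the case $N=0$ of (I), and the case $N=0$, $M_{11}=M_{22}=0$ of (II). Solutions (III) and (IV) are elementary, and we claim no priority for them. The new assertion is that the lists are complete.

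\subsection{The remaining equations}

\begin{theorem}\label{T3}
Every rational solution of H3$_\delta$, Q3$_\delta$, Q4, A1$_\delta$ or A2 is constant.
\end{theorem}

\begin{proof}
Write the equation as $\cQ(u,\wt u,\wh u,\wb u)=0$, and let $\Pi(x)=\cQ(x,x,x,x)$.

Suppose that $\Pi$ has simple roots and that its degree is the total degree of $\cQ$. If $\deg u>0$, the leading term of $\cQ$ is a non-zero multiple of a power of the leading term of $u$, which is impossible. So $\deg u\le0$. The component $u_0$ of degree zero is a root of $\Pi$, and is therefore constant. If $u\ne u_0$, then $\cQ\sim\Pi'(u_0)(u-u_0)\ne0$. Hence $u=u_0$.

For H3$_\delta$, Q3$_\delta$ and A1$_\delta$ we have $\Pi=2gx^2+c$, where $g$ is $p'-q'$, $(p'-q')(1-p')(1-q')$ and $2(p'-q')$ respectively. If $c\ne0$, the argument above applies. If $c=0$, any $u\ne0$ gives $\cQ\sim2gu^2\ne0$.

For A2, $\Pi=(q'-p')\big((p'+q')(x^4+1)-2(1+p'q')x^2\big)$. Its roots are simple because $(1-p'^2)(1-q'^2)\ne0$.

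For Q4, $\Pi=p'q'r'(x^4+1)+2(p'-q'-r')x^2$. A multiple root requires $r'(1+\varepsilon p'q')=p'-q'$ with $\varepsilon=\pm1$, that is,
\[
p'Q'-q'P'=(p'-q')(1-\varepsilon p'q').
\]
Since $(p'Q')^2-(q'P')^2=(p'^2-q'^2)(1-p'^2q'^2)$, we get $p'Q'+q'P'=(p'+q')(1+\varepsilon p'q')$. Adding the two relations gives $Q'=1+\varepsilon q'^2$. Then $\gamma=-2\varepsilon$, which is excluded.
\end{proof}

\section{Conclusions}

Theorems \ref{T2} and \ref{T3} determine the rational solutions of all nine ABS equations. Non-constant ones exist only for H1, H2, Q1$_\delta$ and Q2. Except for the quadratic polynomials (III), each is built from a single Adler--Moser polynomial. In particular, the exponential or alternating factors in the solutions of H3$_\delta$ and Q3$_\delta$ in \cite{SZ,ZZ1,ZZ2} cannot be avoided.

For Q3$_\delta$, Theorem \ref{T1} shows that the four-term formula is complete within its class. We have not classified solutions on resonant plane-wave backgrounds. These include the backgrounds with a factor $(-1)^{n+m}$ that occur for H3$_\delta$.

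\appendix
\section{Proof of Lemma \ref{Lkey}}

The idea resembles the trivial monodromy property of rational KdV potentials \cite{DG}. We remove the singularities of the Lax pair and then find an eigenvector in a finite-dimensional space.

Let $\F=\C(z)$. Let $\cL_0,\cM_0$ be the matrices \eqref{LM} with $X=Y=w$. On common eigenvectors, their eigenvalues are $(q-p)(p\pm k)$ and $(q-p)(q\pm k)$.

By \eqref{XY} and \eqref{LM}, the matrices $L_1=(1-X)\cL/X$ and $L_2=\cM/Y$ satisfy $\wh L_1L_2=\wt L_2L_1$. Hence the operators $\Theta_i\by=L_i^{-1}T_i\by$ define an $\F$-linear action of $\mathbb Z^2$ on $\F(n,m)^2$.

For a prime $\pi$ of $\F[n,m]$, let $\mathcal O_\pi$ be its local ring. A \emph{$\pi$-lattice} is the $\mathcal O_\pi$-span of a basis of $\F(n,m)^2$. The \emph{standard} one is $\mathcal O_\pi^2$. The operator $\Theta_i$ maps $\pi$-lattices to $T_i\pi$-lattices. We have $\det\cL=X(p^2-z)$ and $\det\cM=Y(q^2-z)$. So $\Theta_i$ maps standard lattices to standard lattices except at finitely many primes, all of which lie in $\C[n,m]$.

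\medskip\noindent
\textbf{Step 1.} \emph{After multiplying $L_1,L_2$ by suitable elements of $\K^\times$, preserving their compatibility, there is an invariant family of lattices $\Lambda_\pi$ that is standard except at finitely many primes of $\C[n,m]$.}

We treat each orbit of primes separately. On an orbit without exceptional primes, take the standard lattices. Identify a free orbit with $\mathbb Z^2$. The exterior of a large square is connected and contains no exceptional prime. So transporting the standard lattice from one exterior point gives a family that is standard on the whole exterior.

Every remaining orbit has the form $\pi_j=\ell+\ell_0+j$, $j\in\mathbb Z$. Here $\ell_0\in\C$ and $\ell=a_1n+a_2m$ with coprime integers $a_1,a_2$. The stabiliser is generated by $\Theta=\Theta_1^{a_2}\Theta_2^{-a_1}$. The standard lattices with $j\gg0$ are mapped to one another and are fixed by $\Theta$. The same holds for $j\ll0$. Transport from $j\gg0$ gives an invariant family $\Lambda_j$. For $j\ll0$ there are two possibilities. Either $\Lambda_j=\pi_j^i\mathcal O_{\pi_j}^2$ with a fixed integer $i$, or no $\Lambda_j$ is a scalar multiple of the standard lattice.

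Suppose the second possibility occurs. Then a suitable multiple of $\Lambda_j$ lies in $\mathcal O_{\pi_j}^2$ and has a one-dimensional image modulo $\pi_j$. This image is a $\Theta$-invariant line in $\F(t)^2$, where $t$ is a coordinate on $\pi_j=0$. On lines, $\Theta$ acts through a shift of $t$ and a matrix $N_j(t)$. This matrix is a product of $|a_1|+|a_2|$ shifted copies of $\cL$, $\cM$ or their adjugates.

We now let $t\to\infty$, using Lemma \ref{Lfac}. Since $w$ is constant, the exponents of mutually parallel factors of $X_*$ sum to zero, and the same holds for $Y_*$. Also $\Omega$ tends, as $t\to\infty$, to a rational function of $\ell$ with value $1$ at $\ell=\infty$. Hence $X$ and $Y$ have limits as $t\to\infty$, and these limits tend to $w$ as $\ell\to\infty$.

So $N_j(\infty)$ exists for $j\ll0$. The limit of the invariant line is an eigenline of $N_j(\infty)$ defined over $\F$. The discriminant of the characteristic polynomial of $N_j(\infty)$ is therefore a square in $\C[z]$. Squares of bounded degree form a closed set. Letting $j\to-\infty$, we conclude that $\cL_0^{a_2}\cM_0^{-a_1}$ has its eigenvalues in $\F$. In other words, $(p+k)^{a_2}(q+k)^{-a_1}$ is even in $k$.

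This is false. If $a_2p\ne0$, the function has a zero or pole at $-p$ but not at $p$, because $p^2\ne q^2$. The case $a_1q\ne0$ is the same. In the remaining cases the function equals $k^{\pm1}$.

So the first possibility occurs. Let $\Gamma_*=\Gamma(-\ell-\ell_0)^i$, where $\Gamma$ is Euler's function, and multiply $L_1,L_2$ by the rational functions $\wt\Gamma_*/\Gamma_*$ and $\wh\Gamma_*/\Gamma_*$. Compatibility is preserved, and the other orbits are unaffected. The family obtained by multiplying $\Lambda_j$ by $\pi_j^{-i}$ for $j\le0$ is invariant under the new action. It is standard for $|j|\gg0$.

\medskip\noindent
\textbf{Step 2.} \emph{The leading terms of the new $L_1,L_2$ are non-zero constant multiples of $\cL_0,\cM_0$.}

The determinants of the lattices $\Lambda_\pi$ have a common generator $f\in\K^\times$. By invariance, $(f/T_if)\det L_i$ is a unit at every prime, so it lies in $\F^\times$. Thus the leading term of $\det L_i$ does not depend on $n,m$. The same is true of $\det\cL$ and $\det\cM$. So the scalar factors relating $L_1,L_2$ to $\cL,\cM$ have constant leading terms.

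\medskip\noindent
\textbf{Step 3.} Let $\mathcal E_d$ be the set of $\by\in\bigcap_\pi\Lambda_\pi$ whose components have degree at most $d$. Its elements have a common denominator in $\C[n,m]$. So $\mathcal E_d$ is finite-dimensional over $\F$, and it is non-zero for large $d$. By Steps 1 and 2, it is invariant under the commuting invertible operators $\Theta_1,\Theta_2$.

These operators have a common eigenvector over the algebraic closure of $\F$, so that $L_i\by=\lambda_iT_i\by$. Taking leading terms shows that $\lambda_1,\lambda_2$ are constant multiples of eigenvalues of $\cL_0,\cM_0$. Hence they lie in $\C(k)$, and $\by$ can be chosen over $\C(k)$. After multiplication by a polynomial in $k$, we have $\by\in\K[k]^2$. \qed

\begin{thebibliography}{99}
\bibitem{NW} F.W. Nijhoff, A.J. Walker, The discrete and continuous Painlev\'e VI hierarchy and the Garnier systems, Glasgow Math. J. 43A (2001) 109--123.
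\bibitem{ABS} V.E. Adler, A.I. Bobenko, Yu.B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, Commun. Math. Phys. 233 (2003) 513--543.
\bibitem{NAH} F.W. Nijhoff, J. Atkinson, J. Hietarinta, Soliton solutions for ABS lattice equations: I. Cauchy matrix approach, J. Phys. A 42 (2009) 404005.
\bibitem{HZ} J. Hietarinta, D.J. Zhang, Soliton solutions for ABS lattice equations: II. Casoratians and bilinearization, J. Phys. A 42 (2009) 404006.
\bibitem{AN} J. Atkinson, F.W. Nijhoff, A constructive approach to the soliton solutions of integrable quadrilateral lattice equations, Commun. Math. Phys. 299 (2010) 283--304.
\bibitem{SZ} Y. Shi, D.J. Zhang, Rational solutions of the H3 and Q1 models in the ABS lattice list, SIGMA 7 (2011) 046.
\bibitem{FZS} W. Feng, S.L. Zhao, Y. Shi, Rational solutions for lattice potential KdV equation and two semi-discrete lattice potential KdV equations, Z. Naturforsch. A 71 (2016) 121--128.
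\bibitem{ZZ1} D.D. Zhang, D.J. Zhang, Rational solutions to the ABS list: Transformation approach, SIGMA 13 (2017) 078.
\bibitem{ZZ2} S.L. Zhao, D.J. Zhang, Rational solutions to the ABS list: Degenerating approach, arXiv:1703.05669.
\bibitem{VW} A.P. Veselov, R. Willox, Burchnall--Chaundy polynomials and the Laurent phenomenon, J. Phys. A 48 (2015) 205201.
\bibitem{AMM} H. Airault, H.P. McKean, J. Moser, Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem, Commun. Pure Appl. Math. 30 (1977) 95--148.
\bibitem{AM} M. Adler, J. Moser, On a class of polynomials connected with the Korteweg--de Vries equation, Commun. Math. Phys. 61 (1978) 1--30.
\bibitem{MJD} T. Miwa, M. Jimbo, E. Date, Solitons: Differential Equations, Symmetries and Infinite Dimensional Algebras, Cambridge University Press, 2000.
\bibitem{Miwa} T. Miwa, On Hirota's difference equations, Proc. Japan Acad. A 58 (1982) 9--12.
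\bibitem{Hir} R. Hirota, Nonlinear partial difference equations. I. A difference analogue of the Korteweg--de Vries equation, J. Phys. Soc. Japan 43 (1977) 1424--1433.
\bibitem{AP} S.A. Abramov, M. Petkov\v sek, On the structure of multivariate hypergeometric terms, Adv. Appl. Math. 29 (2002) 386--411.
\bibitem{DG} J.J. Duistermaat, F.A. Gr\"unbaum, Differential equations in the spectral parameter, Commun. Math. Phys. 103 (1986) 177--240.
\end{thebibliography}

\end{document}
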